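\documentclass{amsproc}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tm}{T_{\max}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}

\title[A dimension-free logistic damping criterion]{A Dimension-Free Logistic
Damping Criterion for Radial Solutions of a Fully Parabolic Keller--Segel System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K51, 35K55; Secondary 35B45, 35B50, 92C17}
\keywords{Keller--Segel system, logistic damping, dimension-free criterion,
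radial solutions, Riccati transform, strong maximum principle}

\begin{document}

\begin{abstract}
We consider the Neumann problem for
\[
u_t=\Delta u-\chi\nabla\!\cdot(u\nabla v)+\lambda u-\mu u^2,
\qquad \tau v_t=\Delta v-v+u
\]
in a ball of $\mathbb R^N$ when the signal diffuses faster than the cells, that
is, when $0<\tau<1$. The known criterion $\mu>N\chi/4$ for boundedness grows
with the dimension. We show that for radial solutions no such growth is needed.
There is a number $\mu_*(\tau)$, independent of $N$, such that
\[
\mu\ge\mu_*(\tau)\chi
\]
makes every radial solution global and bounded, whatever the size of the data.

The proof compares $v_r$ with a Riccati primitive of $u$. The resulting function
satisfies a one-dimensional parabolic inequality with dimension-free constants,
but not one to which the classical maximum principle applies. We prove its
positivity by testing against a singular adjoint weight. Positivity bounds the
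signal and the time integral of $u$ at the origin, and a doubling argument then
bounds $u$.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns the fully parabolic Keller--Segel system
\begin{equation}\label{eq:original}
\left\{
\begin{aligned}
u_t&=\Delta u-\chi\nabla\!\cdot(u\nabla v)+\lambda u-\mu u^2,&&x\in\Omega,\ t>0,\\
\tau v_t&=\Delta v-v+u,&&x\in\Omega,\ t>0,\\
\partial_\nu u&=\partial_\nu v=0,&&x\in\partial\Omega,\ t>0,\\
u(\cdot,0)&=u_0,\qquad v(\cdot,0)=v_0,&&x\in\Omega,
\end{aligned}
\right.
\end{equation}
in a bounded domain $\Omega\subset\mathbb R^N$, with $\chi,\mu,\tau>0$ and
$\lambda\in\mathbb R$. Cells of density $u$ move up the gradient of a signal $v$
that they produce, and $\tau$ is the ratio of the cell diffusivity to the signal
diffusivity; see \cite{BBTW} for a survey. Aggregation and degradation have the
same scaling, so the basic question is how large $\mu/\chi$ must be to exclude
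blow-up.

For $\tau=0$ the answer stays bounded as $N\to\infty$. Tello and Winkler
\cite{TW} proved boundedness for $\mu>(N-2)\chi/N$. Blow-up below this value was
found, for variants of the parabolic--elliptic problem, by Fuest \cite{Fuest21}
when $N\ge5$ and $\mu<(N-4)\chi/N$, and by Liu, Wang and Zhou \cite{LWZ} when
$N=3$ and $\mu<\chi/3$.

For $\tau>0$ the known conditions deteriorate with the dimension. On convex
domains, Winkler \cite{W10} obtained boundedness for large $\mu$, and for
$\mu>N\chi/4$ when $\tau=1$. Explicit conditions for unequal diffusivities and
$3\le N\le5$ are due to Xiang \cite{Xiang}. The condition of Zheng et al.\
\cite{Zheng} contains the constant of maximal regularity in $L^{N/2+1}$. Jiang
\cite{Jiang} recently showed that $\mu>N\chi/4$ suffices on convex domains for
every $\tau>0$, by means of the function
\[
Y_\tau=u+\frac{\chi\tau}{2}|\nabla v|^2-(\tau-1)\Delta v.
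\]
Fuest \cite{Fuest26} has since lowered the constant in low dimensions, for
instance to $0.2205\chi$ for $N=3$ and $\tau=1$. In the opposite direction,
Fuest, Lankeit and Mizukami \cite{FLM} constructed radial solutions that blow up
under subquadratic degradation.

As far as we know, no condition independent of $N$ has been available for any
$\tau>0$, even for radial solutions, the class in which blow-up is usually
sought. We prove that such a condition exists whenever $\tau<1$.

\begin{theorem}\label{thm:main}
For every $\tau\in(0,1)$ there is a number $\mu_*(\tau)$ with the following
property. Let $N\ge1$, $R>0$, $\Omega=B_R\subset\mathbb R^N$, $\chi>0$,
$\lambda\in\mathbb R$ and
\begin{equation}\label{eq:threshold}
\mu\ge\mu_*(\tau)\chi .
\end{equation}
Then, for all nonnegative radial $u_0\in C(\overline\Omega)$ and
$v_0\in W^{1,\infty}(\Omega)$, the classical solution of \eqref{eq:original} is
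global and
\begin{equation}\label{eq:bounded}
\sup_{t>0}\left(\|u(t)\|_{L^\infty(\Omega)}
+\|v(t)\|_{W^{1,\infty}(\Omega)}\right)<\infty.
\end{equation}
\end{theorem}

\begin{remark}[General constant coefficients]
For the system
\[
u_t=d_1\Delta u-\chi\nabla\!\cdot(u\nabla v)+\lambda u-\mu u^2,\qquad
v_t=d_2\Delta v-a_1v+a_2u
\]
with $0<d_1<d_2$ and $a_1,a_2>0$, rescaling turns \eqref{eq:threshold} into
$\mu\ge\mu_*(d_1/d_2)\,a_2\chi/d_2$.
\end{remark}

\begin{remark}[Scope of the result]
Radial symmetry and the inequality $\tau<1$ are both used in an essential way.
We obtain nothing for nonradial data or for $\tau\ge1$, and we do not compute
$\mu_*(\tau)$. A formal argument, not used below, indicates why $\tau=1$ is a
borderline. Let $N\to\infty$ in the normalized system \eqref{eq:system} below,
with $\eta=r^2/(2N)$, $w=-v_\eta$ and the linear terms dropped. This gives
\[
u_t-\tau u_\eta=u(w-\mu u),\qquad w_t-w_\eta=-u_\eta .
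\]
The equilibrium speed $1-1/\mu$ lies between the speeds $\tau$ and $1$, as
Whitham's subcharacteristic condition \cite{Whitham} requires, exactly when
$\tau<1$ and $\mu\ge1/(1-\tau)$.
\end{remark}

Our starting point is Jiang's observation that $u+(1-\tau)\Delta v$ diffuses at
the rate of the signal. The gradient term in $Y_\tau$ closes the equation, at the
price of the factor $N$ in $(\Delta v)^2\le N|D^2v|^2$. We omit this term and
integrate in $r$ instead. In place of the usual mass accumulation function
\cite{JL}, we use the solution $X$ of
\[
X_r+\Bigl(\frac{N-1}{r}+h\Bigr)X+X^2=u,
\]
a Riccati substitution of Miura type \cite{Miura}, in which $h$ is an explicit
barrier for the slope of $v$. The quadratic term makes $X$ local: at every scale
it is controlled by the nearby values of $u$. The comparison function is
\[
Z=(1-\tau)^2h-(1-\tau)v_r-X .
\]

The inequality satisfied by $Z$ contains the transport terms $uZ$ and $(X^2)_r$.
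The second has no sign at a zero of $Z$, so we argue by duality. We test against
a weight that is a strict subsolution for the backward diffusion of the signal,
while a multiple of it is a strict supersolution for that of the cells. Such a
weight exists because $\tau<1$. Where $Z$ is large, the damping makes the
contribution of the cells small relative to $Z$. Where it is not, the solution is
regular at the local scale, and the transport terms can be absorbed.

Section~2 contains the local theory and a one-dimensional regularity lemma. The
differential inequality for $Z$ is derived in Section~3, and its positivity is
proved in Section~4. Section~5 deduces the bound for $u$.

\section{Preliminaries}

Fix $\tau\in(0,1)$. Replacing $(u,v)(x,t)$ by $\chi\tau(u,v)(x,\tau t)$, and
renaming $\tau\lambda$ and $\mu/\chi$ as $\lambda$ and $\mu$, we obtain
\begin{equation}\label{eq:system}
u_t=\tau\Delta u-\nabla\!\cdot(u\nabla v)+\lambda u-\mu u^2,\qquad
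v_t=\Delta v-v+u .
\end{equation}
We set
\[
\delta=1-\tau,\qquad n=N-1,\qquad D=\partial_r+\frac nr,\qquad
\cL=\partial_rD,\qquad W=-v_r .
\]
On radial functions $\Delta=D\partial_r$, and \eqref{eq:system} gives
\begin{equation}\label{eq:radial}
W_t=\cL W-W-u_r,\qquad u_t=D(\tau u_r+uW)+\lambda u-\mu u^2 .
\end{equation}
Up to the final proof of Theorem~\ref{thm:main} we assume
\begin{equation}\label{eq:standing}
n\ge n_0:=\max\{100,3/\delta\},\qquad \mu\ge\max\{262,72/\delta\}.
\end{equation}
\emph{The positive constants $C$ and $c$ depend only on $\tau$.} The constants
$K_i$ may depend on $N$, on the other parameters and on the solution.

The first lemma is standard; see \cite[Lemmas~1.1 and~2.1]{W10} and
\cite[Lemma~2.1]{Jiang}.

\begin{lemma}\label{lem:local}
For data as in Theorem~\ref{thm:main} there is a unique maximal nonnegative
classical solution on an interval $[0,\Tm)$. It is radial, it is smooth in
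$\overline\Omega\times(0,\Tm)$, and
$\|u(t)\|_{L^1}+\|v(t)\|_{W^{1,1}}$ is bounded. If $u$ is bounded, then
$\Tm=\infty$ and \eqref{eq:bounded} holds.
\end{lemma}

On small cylinders away from the origin, \eqref{eq:radial} is a one-dimensional
system. Write $Q_\rho=(-\rho,\rho)\times(-\rho^2,1)$.

\begin{lemma}\label{lem:1d}
Let $\mu\ge1$, and let $W$ and $u\ge0$ be Lipschitz weak solutions in
$\overline{Q_4}$ of
\[
W_t=(W_x+bW-u)_x-b_0W,\qquad u_t=(\partial_x+b)(\tau u_x+uW)+b_1u-\mu u^2,
\]
where $b=b(x)$ is measurable, $b_0$ and $b_1$ are constants, and
$|b|,|b_0|,|b_1|\le2$. Suppose that $X,Z\ge0$ are Lipschitz and satisfy
\[
X_x+X^2\le u,\qquad |W|\le1+\frac{X+Z}{\delta}.
\]
Put $m=\iint_{Q_4}Z$. Then the following hold.
\begin{enumerate}
\item[(a)] $\iint_{Q_1}(X+X^2)\le C(1+m/\mu)$.
\item[(b)] If $m\le L$, then $|W|+\mu u\le C_L$ in $Q_2$, where $C_L$ depends only
on $\tau$ and $L$. If also $\mu\ge C_L$, then $X\le2$ in $Q_1$.
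\end{enumerate}
\end{lemma}

\begin{proof}
The function $V=\mu u\ge u$ solves the second equation with $\mu=1$. Let
$1\le\rho<\rho'\le4$ and $d=\rho'-\rho$. Let $\varphi$ be a standard cutoff that
equals $1$ on $Q_\rho$ and vanishes near the parabolic boundary of $Q_{\rho'}$,
and let $B(x)=\int_0^xb$. Testing the equation for $V$ with $e^B\varphi^4$ gives
$\iint V^2\varphi^4\le Cd^{-2}\iint V\varphi^2(1+|W|)$. Hence
\begin{equation}\label{eq:loc1}
\|V\|_{L^2(Q_\rho)}\le Cd^{-2}\bigl(1+\|W\|_{L^2(Q_{\rho'})}\bigr).
\end{equation}
The energy estimate for $W$ and the embedding
$L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^6$ give
\begin{equation}\label{eq:loc2}
\|W\|_{L^6(Q_\rho)}\le Cd^{-1}\|W\|_{L^2(Q_{\rho'})}+C\|V\|_{L^2(Q_{\rho'})}.
\end{equation}
Testing $X_x+X^2\le u$ with the square of a cutoff in $x$ gives
\begin{equation}\label{eq:loc3}
\|X\|_{L^2(Q_\rho)}^2\le Cd^{-2}+C\|u\|_{L^1(Q_{\rho'})}.
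\end{equation}

Let $f(\rho)=\|W\|_{L^6(Q_\rho)}$ and $\bar\rho=(\rho+\rho')/2$. Using these
estimates on intermediate cylinders, together with the assumed bound on $|W|$, we
find
\begin{align*}
f(\rho)&\le Cd^{-2}\bigl(1+\|W\|_{L^2(Q_{\bar\rho})}\bigr)
\le Cd^{-2}\bigl(1+\|W\|_{L^1(Q_{\bar\rho})}^{2/5}f(\rho')^{3/5}\bigr),\\
\|W\|_{L^1(Q_{\bar\rho})}&\le C\bigl(1+m+\|X\|_{L^2(Q_{\bar\rho})}\bigr)
\le Cm+Cd^{-1}\bigl(1+f(\rho')\bigr)^{1/2}.
\end{align*}
By Young's inequality, $f(\rho)\le\frac12f(\rho')+Cd^{-12}(1+m)$. The usual
iteration \cite[Lemma~6.1]{Giusti} yields $f(3)\le C(1+m)$. Now \eqref{eq:loc1}
gives $\|u\|_{L^1(Q_2)}\le C(1+m)/\mu$, and (a) follows from \eqref{eq:loc3}.

For (b) we shrink the cylinder a finite number of times. Testing the equation for
$V$ with $e^BV^{q-1}\varphi^{2q+2}$, for $q=2,3$, gives
\[
\iint V^{q+1}\varphi^{2q+2}\le C\iint V^q\varphi^{2q}(1+W^2).
\]
Thus a local $L^{2q+2}$ bound for $W$ implies a local $L^{q+1}$ bound for $V$. The
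$x$-derivative of the one-dimensional heat kernel is locally in $L^s_{x,t}$ for
$s<3/2$. By Young's convolution inequality, local bounds for $V$ in $L^3$ and in
$L^4$ therefore give local bounds for $W$ in $L^8$ and in $L^\infty$,
respectively. Starting from $W\in L^6$, we obtain in turn $V\in L^3$, $W\in L^8$,
$V\in L^4$ and $W\in L^\infty$. Then $V$ is a subsolution of a linear equation
with bounded coefficients, and so is locally bounded
\cite[Chapter~VI]{Lieberman}. Finally, if $\mu\ge C_L$, then $X_x\le1-X^2$ in
$Q_2$, whence $X\le\coth(x+2)\le2$ in $Q_1$.
\end{proof}

We apply this lemma to \eqref{eq:radial} \emph{at scale $1/p$} around a point
$(\bar r,\bar t)$. This means that we apply it to $W/p$, $X/p$, $Z/p$ and $u/p^2$
as functions of $p(r-\bar r)$ and $p^2(t-\bar t)$. Then $b=n/(pr)$, $b_0=p^{-2}$,
$b_1=\lambda p^{-2}$, and $m=p^2\iint Z\,dr\,dt$.

Fix $t_1\in(0,\Tm/4)$ and set
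\[
\cT=\{(r,t)\in[0,R]\times[t_1,\Tm):\ t\le3t_1\ \text{or}\ r\ge R/4\}.
\]

\begin{lemma}\label{lem:tame}
There is $K_1$ such that, in $\cT$,
\[
u+|\Delta v|\le K_1,\qquad |W|+r^{-n}\int_0^ru(\rho,t)\rho^n\,d\rho\le K_1r .
\]
\end{lemma}

\begin{proof}
For $t\le3t_1$ this follows from smoothness. Across $r=R$, extend $u$ as an even
function, and $W$ and the coefficient $n/r$ as odd functions. The boundary
conditions ensure that \eqref{eq:radial} still holds weakly. Apply
Lemma~\ref{lem:1d}(b), with $X=0$ and $Z=|W|$, at a fixed small scale. By
Lemma~\ref{lem:local} the numbers $m$ are bounded, so $u$ and $W$ are bounded for
$r\ge R/8$ and $t\ge2t_1$. Local H\"older and Schauder estimates then bound
$\Delta v$ for $r\ge R/4$ and $t\ge3t_1$. The integral is controlled by the mass.
\end{proof}

\section{The comparison function and its differential inequality}

We first construct the barrier for $v_r$. For a parameter $H\ge1$, let
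\[
\phi(x)=\int_{\mathbb S^{N-1}}e^{Hx\cdot e/\tau}\,de,\qquad
h=\tau\frac{\phi_r}{\phi}.
\]

\begin{lemma}\label{lem:h}
The function $h$ is smooth and odd, $h'(0)=H^2/(\tau N)$, and $h/r$ is
nonincreasing for $r>0$. Moreover, for $r>0$,
\begin{gather}
\tau Dh+h^2=H^2,\label{eq:h}\\
0<h<H\le h+\frac nr,\qquad 0\le h'\le\frac hr,\qquad Dh>0,\qquad \cL h\le0.
\label{eq:hprop}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{eq:h} is a restatement of $\Delta\phi=(H/\tau)^2\phi$, and it
gives the value of $h'(0)$. Clearly $|h|<H$, so that $Dh>0$ and $h>0$. Since
$\log\phi$ is convex, $h'\ge0$. By \eqref{eq:h}, $Dh$ is nonincreasing, which
means $\cL h\le0$. Hence $h/r=\int_0^1\rho^n(Dh)(r\rho)\,d\rho$ is nonincreasing,
and $h'\le h/r$. Finally, $H^2\le h^2+Nh/r\le(h+n/r)^2$.
\end{proof}

In particular,
\begin{equation}\label{eq:hlarge}
\frac{h(r)}r\ge\frac{H-n/R}{R}\qquad\text{for }0<r\le R .
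\end{equation}
We always take $H$ so large that the right-hand side is at least $1+|\lambda|$,
and that $H^2\ge|\lambda|$.

Let $\Phi(\cdot,t)$ be the smooth radial solution of $\Delta\Phi+h\Phi_r=u\Phi$
with $\Phi(0,t)=1$. It is positive and nondecreasing in $r$. Thus $X=\Phi_r/\Phi$
is smooth, odd in $r$, and nonnegative for $r\ge0$. It satisfies
\begin{equation}\label{eq:X}
u=DX+hX+X^2=X_r+\sigma X,\qquad\text{where }\sigma:=\frac nr+h+X .
\end{equation}
In particular, $X\le r^{-n}\int_0^ru\rho^n\,d\rho$. Define
\begin{equation}\label{eq:Z}
P=W+\delta h,\qquad Z=\delta P-X .
\end{equation}

At each fixed time, let $a=h+2X$ and
\[
\cK f(r)=\int_0^r\Bigl(\frac\rho r\Bigr)^n
\exp\Bigl(-\int_\rho^ra\Bigr)f(\rho)\,d\rho .
\]
The operator $\cK$ preserves order, and $\cK(D+a)f=f$ for $f\in C^1([0,R])$. It
satisfies the following inequality of Hardy type.

\begin{lemma}\label{lem:hardy}
We have $\sigma X^2+\frac12\cK[\sigma^2X^2]\le9\,\cK[u^2]$.
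\end{lemma}

\begin{proof}
Note that $D+a=\partial_r+\sigma+X$ and $\sigma_r=h'-n/r^2+u-\sigma X$. Hence
\[
(D+a)(\sigma X^2)=\Bigl(h'-\frac n{r^2}\Bigr)X^2+(X+2\sigma)Xu-\sigma^2X^2 .
\]
Here $h'\le h/r\le\sigma^2/4$, and
$(X+2\sigma)Xu\le3\sigma Xu\le\frac14\sigma^2X^2+9u^2$. It remains to apply $\cK$.
\end{proof}

Next we transfer the equation for $u$ to $X$. Set
\[
\cR=X_t-\tau\cL X+\delta(hX)_r+X .
\]

\begin{lemma}\label{lem:R}
At any time at which $P\ge0$ on $[0,R]$,
\begin{equation}\label{eq:R}
\cR\le uP-\frac\mu{18}\sigma X^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $q=hX+X^2$. By \eqref{eq:X}, $u_t=(D+a)X_t$ and $\Delta u=D\cL X+\Delta q$.
Therefore \eqref{eq:radial} gives
\begin{equation}\label{eq:Xt}
(D+a)(X_t-\tau\cL X-uW)=\tau(\Delta q-a\cL X)-auW+\lambda u-\mu u^2 .
\end{equation}
Direct differentiation shows that
\[
\Delta q-a\cL X=2h'X_r+\Bigl(h''+\frac nrh'+\frac n{r^2}h\Bigr)X
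+2X_r^2+\frac{2n}{r^2}X^2 .
\]
Since $W\ge-\delta h$, we also have $-auW\le\delta h^2u+2\delta hXu$. Collect the
terms that are linear in $X$ and $u$ as
\[
E=2\tau h'X_r+\tau\Bigl(h''+\frac nrh'+\frac n{r^2}h\Bigr)X+\delta h^2u,
\]
and let $g=2\tau h'+\delta h^2\ge0$. Using $X_r=u-\sigma X$ and
$(D+a)X=u+X^2$, we obtain
\[
E-(D+a)(gX)=-(g+2\tau h')X^2-(\tau Dh+h^2)'X .
\]
The last term vanishes by \eqref{eq:h}, so $\cK E\le gX$. Similarly,
$\cK[\lambda u]\le|\lambda|X$. For the quadratic terms, the inequality
$X_r^2\le2u^2+2\sigma^2X^2$ gives
\[
2\tau X_r^2+\frac{2\tau n}{r^2}X^2+2\delta hXu\le5u^2+7\sigma^2X^2 .
\]
By Lemma~\ref{lem:hardy} and $\mu\ge262$,
\[
\cK[5u^2+7\sigma^2X^2-\mu u^2]\le(131-\mu)\cK[u^2]\le-\frac\mu{18}\sigma X^2 .
\]
Applying $\cK$ to \eqref{eq:Xt}, we arrive at
\[
X_t-\tau\cL X\le uW+(2\tau h'+\delta h^2+|\lambda|)X-\frac\mu{18}\sigma X^2 .
\]
Now $uW=uP-\delta hu\le uP-\delta hX_r-\delta(nh/r+h^2)X$. Consequently,
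\[
\cR\le uP-\Bigl(\frac{\delta nh}r-(1+\tau)h'-1-|\lambda|\Bigr)X
-\frac\mu{18}\sigma X^2 .
\]
The bracket is nonnegative, because $\delta n\ge3$, $h'\le h/r$ and
$h/r\ge1+|\lambda|$.
\end{proof}

\begin{proposition}\label{prop:Zineq}
Let $F=\cR+\delta(X^2)_r$. Then
\begin{equation}\label{eq:Zineq}
Z_t-\cL Z+Z\ge\delta^2h-F .
\end{equation}
At any time at which $Z\ge0$ on $[0,R]$,
\begin{equation}\label{eq:F}
F\le\frac{uZ}\delta+\Bigl(\frac1{2\delta}+\delta\Bigr)(X^2)_r
-\Bigl(\frac\mu{18}-\frac1\delta\Bigr)\sigma X^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:radial} and $\cL h\le0$, we have $P_t-\cL P+P\ge\delta h-u_r$. By
\eqref{eq:X}, $u_r=\cL X+(hX)_r+(X^2)_r$. Since $1-\delta=\tau$, these two facts
give \eqref{eq:Zineq}. If $Z\ge0$, then $P\ge0$, and \eqref{eq:F} follows from
\eqref{eq:R} and the identity
\begin{equation}\label{eq:uP}
\delta uP=uZ+XX_r+\sigma X^2 .
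\end{equation}
\end{proof}

\section{Positivity of the comparison function}

The aim of this section is the following result.

\begin{proposition}\label{prop:positive}
There is $\mu_0=\mu_0(\tau)$ such that, if \eqref{eq:standing} holds and
$\mu\ge\mu_0$, then $Z>0$ in $(0,R]\times[t_1,\Tm)$ for all sufficiently large
$H$.
\end{proposition}

We write $\varepsilon_H$ for quantities that tend to zero as $H\to\infty$. They
may depend on the solution, but not on the point $(r_0,t_0)$ introduced below. By
Lemma~\ref{lem:tame} and \eqref{eq:hlarge}, for large $H$,
\begin{equation}\label{eq:tameZ}
Z\ge\tfrac12\delta^2h,\qquad X\le\varepsilon_HZ,\qquad X\le H
\qquad\text{in }\cT .
\end{equation}

\subsection{The adjoint weights}

Set
\[
\gamma=1-\frac{\tau\delta}2,\qquad \beta=\frac{\gamma+\tau-1}{4\gamma},\qquad
\alpha=\frac1{2\gamma}+\beta,\qquad k=\frac{25}{1-\gamma}.
\]
Then $\max\{\tau,1-\tau,\frac12\}<\gamma<1$, $\beta>0$, $\alpha<1$ and
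$\frac12-\alpha+\frac\tau{2\gamma}=\beta$. Given $r_0>0$, we write $y=r-r_0$ and
$\kappa=n/r+H$. For $r,s>0$ we define
\begin{gather*}
\zeta=r^{3n}\Bigl(s+\frac{r_0^2}n\Bigr)^{-kn}s^{-\alpha}
\exp\Bigl(-2H^2s-\frac{y^2}{4\gamma s}\Bigr),\\
p=\Bigl(\frac As+\frac{y^2}{s^2}+\kappa^2\Bigr)^{1/2},\qquad \Psi=\frac\zeta p .
\end{gather*}
The length $1/p$ is the local scale of $\zeta$. By \eqref{eq:hprop},
$\kappa\le2\sigma$.

\begin{lemma}\label{lem:weights}
One can choose $A=A(\tau)\ge100$ such that
\begin{gather}
|\partial_rp^{-1}|\le\tfrac1{50},\qquad |\partial_sp^{-2}|\le\tfrac1{50},
\label{eq:slow}\\
p|\zeta_r|+|\zeta_{rr}|+|\zeta_s|\le Cp^2\zeta,\qquad |\Psi_r|\le C\zeta,
\label{eq:derivs}\\
\zeta_{rr}-\frac nr\zeta_r-\zeta_s-\zeta\ge c\,p^2\zeta,\label{eq:sub}\\
\Psi_s-\tau\Psi_{rr}\ge c\,p\zeta-C\kappa\zeta .\label{eq:super}
\end{gather}
\end{lemma}

\begin{proof}
Put $\xi=y/(2\gamma s)$ and $J=n/(s+r_0^2/n)$. Then
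\begin{gather*}
\frac{\zeta_r}\zeta=\frac{3n}r-\xi,\qquad
\frac{\zeta_{rr}}\zeta=\Bigl(\frac{3n}r-\xi\Bigr)^2-\frac{3n}{r^2}
-\frac1{2\gamma s},\\
\frac{\zeta_s}\zeta=\gamma\xi^2-\frac\alpha s-kJ-2H^2 .
\end{gather*}
If $r\le2r_0$, then $J\le n^2/r_0^2\le4\kappa^2$. If $r>2r_0$, then
$\kappa p\ge ny/(rs)\ge n/(2s)\ge J/2$. Hence $J\le4\kappa p$ everywhere.

For $\ell=\log p$, use $|\kappa'|\le\kappa^2/n$, $|\kappa''|\le2\kappa^3$ and
$p^2\ge A/s$ to obtain
\begin{gather*}
|\ell_r|\le\frac1{ps}+\frac\kappa n,\qquad
|\ell_{rr}|\le C\Bigl(\frac1{As}+\kappa^2\Bigr),\\
\frac1s\ge-\ell_s\ge\frac{p^2-\kappa^2}{2sp^2}\ge\frac1{2s}-\kappa^2 .
\end{gather*}
These formulas give \eqref{eq:slow} and \eqref{eq:derivs}.

The left-hand side of \eqref{eq:sub}, divided by $\zeta$, equals
\[
(1-\gamma)\xi^2+\frac\beta s+\frac{3n(2n-1)}{r^2}+2H^2-1+kJ-\frac{5n\xi}r .
\]
The last term is favorable when $y\le0$. If $y>0$ and $s\ge r_0^2/n$, then
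$5n\xi/r\le5n/s\le10J\le kJ$. If $y>0$ and $s\le r_0^2/n$, then
\[
\frac{5n\xi}r\le\frac{1-\gamma}2\xi^2+\frac k2\,\frac{n^2}{r_0^2}
\le\frac{1-\gamma}2\xi^2+kJ .
\]
This proves \eqref{eq:sub} for any fixed $A$.

Finally, $\log\Psi=\log\zeta-\ell$ and $1/(ps)\le(As)^{-1/2}$. With $C$
independent of $A$, it follows that
\begin{align*}
\frac{\Psi_s}\Psi&\ge\gamma\xi^2+\frac{\frac12-\alpha}s-C\kappa p,\\
\frac{\Psi_{rr}}\Psi&\le\xi^2-\frac1{2\gamma s}
+\frac C{\sqrt A}\Bigl(\xi^2+\frac1s\Bigr)+C\kappa p .
\end{align*}
The main terms of $(\Psi_s-\tau\Psi_{rr})/\Psi$ are therefore
$(\gamma-\tau)\xi^2+\beta/s$. Choosing $A$ large gives \eqref{eq:super}.
\end{proof}

\subsection{Good and bad cylinders}

In this subsection we suppose that $Z/r>0$ on $[0,R]\times[t_1,t_0)$ and that
\begin{equation}\label{eq:touch}
Z(r_0,t_0)=0\qquad\text{for some }0<r_0<R/4,\quad 3t_1<t_0<\Tm .
\end{equation}
We use the weights above with $s=t_0-t$. Unless another domain is indicated,
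double integrals are taken over $(0,R)\times(t_1,t_0)$ with respect to $dr\,dt$.
Since $Z$ is smooth, $0\le Z\le K_0(|y|+s)$ for some $K_0$. As $\alpha<1$, it
follows that
\begin{equation}\label{eq:G}
\lim_{t\nearrow t_0}\int_0^R\zeta Z\,dr=0,\qquad
0<\cG:=\iint p^2\zeta Z<\infty .
\end{equation}
For the same reason $\iint p\zeta X^2<\infty$. The factor $r^{3n}$ removes all
boundary terms at $r=0$ in what follows.

For a point $(r_j,\bar t_j)$ of $\mathcal D=(0,3R/4]\times[2t_1,t_0)$, let $p_j$
and $\zeta_j$ be the values of $p$ and $\zeta$ there, and let
\[
Q^j_\rho=\{|r-r_j|<\rho/p_j,\ -\rho^2/p_j^2<t-\bar t_j<1/p_j^2\}.
\]
We have $p\ge n/r$, $p^2\ge A/s$ and $p\ge H$. Hence, for large $H$, the closure
of $Q_4^j$ lies in $(0,R)\times(t_1,t_0)$. By \eqref{eq:slow} and
\eqref{eq:derivs},
\[
\tfrac12p_j\le p\le2p_j,\qquad C^{-1}\zeta_j\le\zeta\le C\zeta_j
\qquad\text{in }Q_4^j .
\]
The Whitney construction for a slowly varying metric
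\cite[Section~1.4]{Hormander} therefore provides points
$(r_j,\bar t_j)\in\mathcal D$ and smooth functions $\varphi_j\ge0$, supported in
$Q^j_1$, such that $\sum_j\varphi_j=1$ on $\mathcal D$ and
\[
p|\partial_r\varphi_j|+|\partial_r^2\varphi_j|+|\partial_t\varphi_j|\le Cp^2 .
\]
The overlap of the cylinders $Q_4^j$ is bounded by an absolute constant.

Fix also a smooth function $\omega(r,t)\in[0,1]$, independent of $H$, that equals
$1$ when $r\le R/2$ and $t\ge5t_1/2$, and vanishes when $r\ge3R/4$ or $t\le2t_1$.
For large $H$ its derivatives obey the same bounds as those of $\varphi_j$.

Let $L\ge1$, to be chosen later. We call $j$ \emph{good} if
$m_j:=p_j^2\iint_{Q_4^j}Z\le L$, and \emph{bad} otherwise. Since
$m_j\le C\sup Z/p_j$, only finitely many indices are bad. Set
\[
\theta=\omega\sum_{j\text{ good}}\varphi_j,\qquad
\mathcal B=\cT\cup\bigcup_{j\text{ bad}}Q_1^j,\qquad
\cE=\iint\mathbf 1_{\mathcal B}\,\zeta\,(p^2X+pX^2).
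\]
Outside $\mathcal B$, the function $\theta$ equals $1$ and its derivatives vanish.

\begin{lemma}\label{lem:cylinders}
If $\mu\ge C_L$, then
\begin{gather}
u\le\frac{4C_L}\mu\,p^2\quad\text{and}\quad X\le4p
\qquad\text{on }\operatorname{supp}\theta,\label{eq:good}\\
\cE\le C\Bigl(\frac1L+\frac1\mu+\varepsilon_H\Bigr)\cG .\label{eq:E}
\end{gather}
\end{lemma}

\begin{proof}
We have $X_r+X^2\le u$ and $|W|\le P+\delta h\le(X+Z)/\delta+p_j$. Thus
Lemma~\ref{lem:1d} applies in $Q_4^j$ at scale $1/p_j$. Part (b) gives
\eqref{eq:good}. For a bad index, part (a) and $m_j>L$ give
\[
\iint_{Q_1^j}\zeta(p^2X+pX^2)\le C\zeta_j\Bigl(1+\frac{m_j}\mu\Bigr)
\le C\Bigl(\frac1L+\frac1\mu\Bigr)\iint_{Q_4^j}p^2\zeta Z .
\]
We sum over the bad indices using the bounded overlap. In $\cT$ we have
$p^2X+pX^2\le2\varepsilon_Hp^2Z$ by \eqref{eq:tameZ}.
\end{proof}

The next estimate controls the term $(X^2)_r$ in \eqref{eq:F}.

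\begin{lemma}\label{lem:corrector}
If $\mu\ge C_L$, then
\[
\iint\theta p\zeta X^2\le C\iint\theta\zeta\,(uZ+\sigma X^2)+C\cE .
\]
\end{lemma}

\begin{proof}
Let $e=\delta h-\tau n/r$, so that $|e|\le\kappa$ and $|e'|\le\kappa^2$. Multiply
\eqref{eq:R} by $2X$ and use \eqref{eq:uP}. After discarding nonnegative terms on
the left, we get
\[
(X^2)_t-\tau(X^2)_{rr}+e\,(X^2)_r
\le\frac2\delta\Bigl(XuZ+\frac13(X^3)_r+\sigma X^3\Bigr).
\]
Test this with $\theta\Psi$, which vanishes near $r=R$ and near $t=t_1$. The
boundary term at $t_0$ is nonnegative. By \eqref{eq:super} and \eqref{eq:derivs},
the left-hand side contributes at least
\[
c\iint\theta p\zeta X^2-C\iint\theta\kappa\zeta X^2-C\cE,
\]
where $\cE$ accounts for all terms containing derivatives of $\theta$. On the
right we integrate $(X^3)_r$ by parts. On $\operatorname{supp}\theta$ we have
$\Psi X\le4\zeta$ and $X^3\le\min\{\sigma X^2,4pX^2\}$. Hence the right-hand side
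contributes at most $C\iint\theta\zeta(uZ+\sigma X^2)+C\cE$. The claim follows
because $\kappa\le2\sigma$.
\end{proof}

\subsection{Exclusion of a first zero}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
The function $z=Z/r$ is smooth and even in $r$. By \eqref{eq:tameZ} it is
positive in $\cT$. Suppose that it is not positive everywhere, and let
$(r_0,t_0)$ be a zero with $t_0$ minimal. Then $r_0<R/4$ and $t_0>3t_1$.

Assume first that $r_0=0$. At $(0,t_0)$ we have $z=0$, $z_t\le0$ and
$z_{rr}\ge0$. Since $\cL Z=r\bigl(z_{rr}+\frac{n+2}rz_r\bigr)$, the left-hand
side of \eqref{eq:Zineq}, divided by $r$, has a nonpositive limit as $r\to0$.
With $x_1=X_r(0,t_0)$, \eqref{eq:F} and \eqref{eq:standing} give
\[
\limsup_{r\to0}\frac{F(r,t_0)}r
\le\Bigl(\frac1\delta+2\delta\Bigr)x_1^2
-\Bigl(\frac\mu{18}-\frac1\delta\Bigr)nx_1^2\le0 .
\]
Then \eqref{eq:Zineq} implies $0\ge\delta^2h'(0)$, which is false.

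Thus \eqref{eq:touch} holds. Multiply \eqref{eq:Zineq} by $\zeta$ and integrate
by parts. By \eqref{eq:G}, \eqref{eq:sub} and $Z(\cdot,t_1)\ge0$,
\begin{equation}\label{eq:dual}
c\,\cG\le\iint\zeta F+\int_{t_1}^{t_0}(\zeta_rZ-\zeta DZ)\big|_{r=R}\,dt .
\end{equation}
At $r=R$ we have $\zeta_r\le3n\zeta/R$, $0\le Z\le H$ and
$-DZ\le\delta\Delta v+u\le K_1$. On the other hand, $Z\ge\delta^2H/4$ near $r=R$
for large $H$. Integrating over an interval of length $1/p$ adjacent to $R$, we
find $\int_0^Rp^2\zeta Z\,dr\ge cH^2\zeta|_{r=R}$. The boundary integral in
\eqref{eq:dual} is therefore at most $\varepsilon_H\cG$.

We split the remaining integral according to
\[
1=(1-\omega)+\omega\sum_{j\text{ bad}}\varphi_j+\theta .
\]
The first part is supported in $\cT$. There \eqref{eq:R}, Lemma~\ref{lem:tame}
and \eqref{eq:tameZ} give
\[
F\le uP+2uX\le CK_1Z\le\varepsilon_Hp^2Z,
\]
so this part contributes at most $\varepsilon_H\cG$.

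For the second part we use the definition
\[
F=X_t-\tau\cL X+\delta(hX+X^2)_r+X
\]
and move all derivatives onto the compactly supported function
$\omega\zeta\sum_{j\text{ bad}}\varphi_j$. Since $n/r$, $h$ and $1$ are at most
$p$, this part contributes at most $C\cE$.

For the third part we use \eqref{eq:F} and integrate $(X^2)_r$ by parts. This
gives
\[
\iint\theta\zeta F\le\frac1\delta\iint\theta\zeta uZ+C\iint\theta p\zeta X^2
-\Bigl(\frac\mu{18}-\frac1\delta\Bigr)\iint\theta\zeta\sigma X^2+C\cE .
\]
Inserting Lemma~\ref{lem:corrector} and returning to \eqref{eq:dual}, we obtain
\[
c\,\cG\le C\iint\theta\zeta uZ
+\Bigl(C-\frac\mu{18}\Bigr)\iint\theta\zeta\sigma X^2+C\cE+\varepsilon_H\cG .
\]
For $\mu\ge\max\{18C,C_L\}$, Lemma~\ref{lem:cylinders} now yields
\[
\cG\le C\Bigl(\frac1L+\frac{1+C_L}\mu+\varepsilon_H\Bigr)\cG .
\]
Choose first $L$ and then $\mu_0$, both depending only on $\tau$, and finally
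$H$, so that the factor on the right is less than $1$. This contradicts
$0<\cG<\infty$.
\end{proof}

\section{Completion of boundedness}

Assume \eqref{eq:standing} and $\mu\ge\mu_0$, and fix $H$ as in
Proposition~\ref{prop:positive}. From here on, constants may depend on the
dimension.

\begin{lemma}\label{lem:origin}
There is $K_2$ such that
\begin{gather}
v\le K_2,\qquad r^2u\le K_2\qquad\text{in }[0,R]\times[3t_1,\Tm),
\label{eq:decay}\\
\int_t^{t'}u(0,s)\,ds\le K_2\qquad\text{if }t_1\le t<t'<\Tm,\ t'\le t+1.
\label{eq:budget}
\end{gather}
\end{lemma}

\begin{proof}
Since $X_r(0,t)=u(0,t)/N$, the inequality $\lim_{r\to0}Z/r\ge0$ reads
$u+\delta\Delta v\le\delta^2H^2/\tau$ at the origin. The equation for $v$ then
gives
\[
v_t(0,t)+v(0,t)+\frac\tau\delta u(0,t)\le\frac{\delta H^2}\tau
\qquad\text{for }t\ge t_1 .
\]
Hence $v(0,t)$ is bounded. Since $v\ge0$, integration gives \eqref{eq:budget}.

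Moreover, $Z\ge0$ implies $v_r\le\delta h\le H$. Thus $v\le v(0,t)+HR$ and
\[
\int_0^R|W|\,dr\le\int_0^R(2H-v_r)\,dr\le2HR+v(0,t).
\]
For $\bar r\le R/4$, apply Lemma~\ref{lem:1d}(b), with $X=0$ and $Z=|W|$, at scale
$\bar r/\Lambda$, where $\Lambda$ is large and fixed. The preceding bound shows
that $m$ is bounded independently of the cylinder. So $\bar r^2u(\bar r,t)$ is
bounded. For $\bar r\ge R/4$ we use Lemma~\ref{lem:tame}.
\end{proof}

Write $M(t)=\|u(t)\|_{L^\infty(\Omega)}$. We show that each doubling of $M$ uses
up a fixed part of the integral in \eqref{eq:budget}. The selection of times is
modeled on the doubling arguments of \cite{PQS}.

\begin{lemma}\label{lem:harnack}
There are $m_0\ge1$ and $\epsilon_0\in(0,1)$ with the following property. Suppose
that $m=M(t)\ge m_0$, that $t-1/m\ge3t_1$, and that $M\le2m$ on $[t-1/m,t]$. Then
\[
M(t')\ge\tfrac34m\quad\text{and}\quad u(0,t')\ge\epsilon_0m
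\qquad\text{for }t'\in[t-\epsilon_0/m,t].
\]
\end{lemma}

\begin{proof}
For $s\in[-1,0]$, let
\[
U(x,s)=\frac1m\,u\Bigl(\frac x{\sqrt m},t+\frac sm\Bigr),\qquad
V(x,s)=v\Bigl(\frac x{\sqrt m},t+\frac sm\Bigr).
\]
Put $\rho=\sqrt{K_2}$. By \eqref{eq:decay}, $U(x_*,0)=1$ at some point with
$|x_*|\le\rho$. For large $m_0$, the ball $B_{\rho+3}$ lies in the rescaled
domain. There $0\le U\le2$, $0\le V\le K_2$ and $V_s=\Delta V-V/m+U$. Hence
$\nabla V$ is bounded in $B_{\rho+2}\times[-\frac12,0]$, uniformly in $m$ and $t$.

On this cylinder, $U$ solves a linear divergence-form equation with uniformly
bounded coefficients. The interior H\"older estimate gives $U(x_*,s)\ge\frac34$
on an interval $[-2\epsilon,0]$, with $\epsilon>0$ uniform. The Harnack
inequality then bounds $U(0,s)$ from below on $[-\epsilon,0]$. For both estimates
see \cite[Chapter~VI]{Lieberman}.
\end{proof}

\begin{proposition}\label{prop:bounded}
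The function $M$ is bounded on $[0,\Tm)$.
\end{proposition}

\begin{proof}
Let $T\in[4t_1,\Tm)$, $T_0=\max\{3t_1,T-1\}$ and $G(t)=(t-T_0)M(t)$. Consider the
integers $j\ge2$ with $m_0\le2^j\le G(T)$. Let $s_j$ be the first time in
$[T_0,T]$ at which $G=2^j$, and let $M_j=M(s_j)$. Then $M_j\ge2^j$ and
$1/M_j=2^{-j}(s_j-T_0)$.

On $[s_j-1/M_j,s_j]$ we have $t-T_0\ge\frac34(s_j-T_0)$, and hence
$M\le\frac43M_j$. Lemma~\ref{lem:harnack} therefore applies. On
$I_j=[s_j-\epsilon_0/M_j,s_j]$ it gives
\[
2^{j-1}<\tfrac9{16}\,2^j\le G\le2^j,\qquad
\int_{I_j}u(0,t)\,dt\ge\epsilon_0^2 .
\]
The first relation shows that the intervals $I_j\subset[T_0,T]$ are pairwise
disjoint. By \eqref{eq:budget}, there are at most $K_2/\epsilon_0^2$ of them.
Thus $G(T)$ is bounded independently of $T$. Since $T-T_0\ge\min\{1,t_1\}$, so is
$M(T)$. On $[0,4t_1]$, $M$ is bounded by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
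Set $\mu_*(\tau)=\max\{262,\,72/\delta,\,n_0,\,\mu_0(\tau)\}$. If $N-1\ge n_0$,
the result follows from Proposition~\ref{prop:bounded} and
Lemma~\ref{lem:local}. If $N-1<n_0$, then \eqref{eq:threshold} implies
$\mu>N\chi/4$ in the original variables. Under this condition,
\cite[Theorem~1.1]{Jiang} gives global existence and \eqref{eq:bounded} on every
bounded smooth convex domain, for all $\tau>0$ and $\lambda\in\mathbb R$.
\end{proof}

\end{document}
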